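\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sq}{\sigma_{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bor}{\hat{\mathcal{B}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Mer}{\mathcal{M}(\C^{*},0)}

\begin{document}
\sloppy
\title[$q$-Borel-Laplace summation and a Theta majorant.]{Summing formal solutions of $q$-difference equations using a Theta majorant.}
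\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dreyfus: finitely many $q$-Borel and $q$-Laplace transformations turn any formal power series solution of a linear $q$-difference equation with rational coefficients into a solution that is meromorphic on $\C^{*}$ and asymptotic to the series. One comparison lemma gives both the convergence of the Borel transform and the growth of all the intermediate functions. One inequality gives both the convergence and the asymptotic expansion of each Laplace transform. Only the Newton polygon of the initial equation is used, and no theorem on $q$-difference equations is assumed. The forbidden directions are explicit, and the case of systems follows at once.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A formal power series that solves a linear differential equation with rational coefficients may diverge, but it is multisummable. Outside finitely many directions, a chain of Borel and Laplace transformations, whose orders are read on the Newton polygon, turns it into an analytic solution on a sector. See \cite{Bal}.

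This process has several analogs for $q$-difference equations. Marotte and Zhang \cite{MZ} use a Gaussian kernel, and their sums live on the Riemann surface of the logarithm. The local analytic classification of \cite{RSZ} relies instead on single-valued meromorphic solutions. Zhang \cite{Zh} obtained such solutions by a discrete summation with one level, and Dreyfus \cite{Dr} proved that an iterated discrete summation applies to every formal power series solution, whatever the slopes. The purpose of this paper is to give a simpler proof of the latter theorem.

\begin{center}
$\ast\ast\ast$
\end{center}

Fix $q\in\C$ with $|q|>1$, and a value of $\log q$. For $t\in\R$, put $q^{t}:=\exp(t\log q)$ and $\sq^{t}f(z):=f(q^{t}z)$. By Jacobi's triple product formula \cite[\S 1.6]{GR}, the zeros in $\C^{*}$ of
$$\Theta_{q}(z):=\sum_{m\in\Z}q^{-m(m+1)/2}z^{m}$$
are simple and form the spiral $-q^{\Z}$. This is the only quoted result that our proof uses. Changing the summation index gives
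\begin{equation}\label{theta}
\Theta_{q}(q^{k}z)=q^{\binom{k}{2}}z^{k}\,\Theta_{q}(z)\quad(k\in\Z),\qquad \Theta_{q}(qz)=\Theta_{q}(1/z),
\end{equation}
where $\binom{k}{2}=k(k-1)/2$. The same facts hold in the bases $q^{t}$ and $|q|^{t}$, for $t>0$.

The model case is the equation $z\sq y+y=1$, with its divergent solution $\sum(-1)^{k}q^{\binom{k}{2}}z^{k}$. Dividing the coefficients by $q^{\binom{k}{2}}$ leaves the expansion of $1/(1+z)$, and for $\lambda\in\C^{*}\setminus(-q^{\Z})$ the series
$$\sum_{\zeta\in\lambda q^{\Z}}\frac{1}{(1+\zeta)\,\Theta_{q}(z/\zeta)}$$
is a meromorphic solution. These two operations are the simplest instances of the transformations $\Bor_{\mu}$ and $\Lap_{\mu,K}^{[\lambda]}$ of Definition~\ref{defi}. The general result is the following. Its precise form is Theorem~\ref{main}.

\begin{theointro}[Dreyfus]
Suppose that $\hat h\in\C[[z]]$ satisfies a linear $q$-difference equation over $\C(z)$. The equation explicitly determines $\kappa_{1},\dots,\kappa_{r}\in\Q_{>0}$, $n,K\in\N^{*}$ and a finite subset $\Sigma$ of $\C^{*}/q^{n^{-1}\Z}$ with the following property. For $\lambda\notin\Sigma$, the function
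$$S_{q}^{[\lambda]}(\hat h):=\Lap_{\kappa_{r},n}^{[\lambda]}\circ\Lap_{\kappa_{r-1},K}^{[\lambda]}\circ\dots\circ\Lap_{\kappa_{1},K}^{[\lambda]}\circ\Bor_{\kappa_{1}}\circ\dots\circ\Bor_{\kappa_{r}}(\hat h)$$
is well defined and meromorphic on $\C^{*}$, satisfies the equation, and is asymptotic to $\hat h$. Near the origin, its poles are simple and lie on $-\lambda q^{n^{-1}\Z}$.
\end{theointro}

The proof in \cite{Dr} follows the equation through the successive Borel transformations. At each step it recomputes the Newton polygon and bounds the degrees of the new coefficients, in order to estimate the solutions at infinity. After the last step it appeals to the convergence theorem for equations without positive slopes, for which see \cite{Ad,Be}. The asymptotic expansion takes a separate computation. We keep two ideas from that proof: the transport of the equation, and the comparison with $\Theta(M|z|)$ for $M$ large. Three observations shorten the rest.

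First, the convergence at the origin and the growth at infinity are the same problem. The coefficients of $\hat h$, seen as a function on a geometric progression, satisfy the same kind of inequality as the intermediate functions. Lemma~\ref{growth} therefore treats both, and the convergence theorem is no longer an input. Second, each of these inequalities comes from a single vertex of the initial polygon, see \eqref{vertex}, so no other polygon has to be computed. Third, the Taylor remainders are bounded on the whole spiral of summation by a power series with positive coefficients, see \eqref{global}, and the absolute moments of the kernel are given by an exact formula. Summing term by term proves the asymptotic estimate, and its case of order zero is the convergence of the Laplace transform.

The proof occupies \S\ref{sec1}. It applies to any equation satisfied by $\hat h$, minimal or not, and it allows superfluous levels. In \S\ref{sec2} we use this freedom to deduce the version for systems.

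\section{Summation of formal solutions of linear $q$-difference equations.}\label{sec1}

In \S\ref{sec11} we recall the definitions and study a single $q$-Laplace transformation, without reference to any equation. In \S\ref{sec12} we state and prove the theorem.

\subsection{The $q$-Borel and $q$-Laplace transformations.}\label{sec11}

The notions below are those of \cite[Definitions 1.1 and 1.8]{Dr}. They originate in the work of Ramis \cite{Ra} and Zhang \cite{Zh}. Let $\Mer$ be the field of germs of meromorphic functions on punctured neighborhoods of $0$. For $k\in\N=\{0,1,\dots\}$, $\Gamma\subset\C^{*}$ and $0<\eps<1$, put
$$\gamma_{k}:=|q|^{\binom{k}{2}},\qquad \Gamma^{\eps}:=\bigcup_{\alpha\in\Gamma}\big\{z\in\C^{*}\ \big|\ |z-\alpha|<\eps|\alpha|\big\}.$$
If $\Gamma$ is a finite union of spirals $\alpha q^{K^{-1}\Z}$, these discs have pairwise disjoint closures for $\eps$ small. Since $|q|>1$, such a spiral never meets its opposite.

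\begin{defi}\label{defi}
Let $\mu\in\Q_{>0}$ and $K\in\N^{*}$ with $K/\mu\in\N^{*}$. Let $\lambda\in\C^{*}$ and $\Lambda:=\lambda q^{K^{-1}\Z}$.
\begin{enumerate}
\item The $q$-Borel transform of $\hat f=\sum c_{k}z^{k}\in\C[[z]]$ is $\Bor_{\mu}(\hat f):=\sum c_{k}q^{-\binom{k}{2}/\mu}z^{k}$.
\item The space $\mathbb{H}_{\mu,K}^{[\lambda]}$ consists of the $f\in\Mer$ that extend analytically to a connected open set containing some $\Lambda^{\eps}$, and satisfy there $|f(z)|\leq L\,\Theta_{|q|^{1/\mu}}(M|z|)$ for some $L,M>0$.
\item The $q$-Laplace transform of a function $f$ defined on $\Lambda$ is the series
$$\Lap_{\mu,K}^{[\lambda]}(f)(z):=\frac{\mu}{K}\sum_{\zeta\in\Lambda}\frac{f(\zeta)}{\Theta_{q^{1/\mu}}(q^{1/\mu}\zeta/z)}=\frac{\mu}{K}\sum_{\zeta\in\Lambda}\frac{f(\zeta)}{\Theta_{q^{1/\mu}}(z/\zeta)}.$$
\item For $\nu\in(0,+\infty]$ and $f\in\Mer$, the notation $f\sim_{\nu,K}^{[\lambda]}\hat f$ means that, whenever $\eps,R>0$ are small enough, there are $L,M>0$ such that
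$$\Big|f(z)-\sum_{m<k}c_{m}z^{m}\Big|\leq L\gamma_{k}^{1/\nu}(M|z|)^{k}\quad\text{for }k\in\N,\ 0<|z|<R,\ z\notin(-\Lambda)^{\eps}.$$
\end{enumerate}
\end{defi}

We agree that $1/0=+\infty$ and $1/(+\infty)=0$. In the rest of this subsection we write $s:=1/\mu$, $\theta:=\Theta_{q^{s}}$ and $\Lap:=\Lap_{\mu,K}^{[\lambda]}$. The next lemma collects the consequences of \eqref{theta}. Its first two points are standard, and so is the periodicity argument in the third; see \cite{Zh} and \cite[\S 1.1]{Dr}.

\begin{lem}\label{kernel}
Assume that $\Lap(f)(z)$ converges absolutely for all small $z\in\C^{*}\setminus(-\Lambda)$.
\begin{enumerate}
\item We have $\Lap(f)\in\Mer$, with only simple poles, all on $-\Lambda$. Also, $\Lap(1)=1$.
\item For $i\in K^{-1}\Z$ and $j\in\N$, we have $\Lap(\zeta^{j}\sq^{i}f)=q^{s\binom{j}{2}}z^{j}\sq^{i+sj}\Lap(f)$ near $0$.
\item There is a function $\omega$ on $\C^{*}\setminus(-\Lambda)$, bounded outside every $(-\Lambda)^{\eps}$, such that
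$$\frac{\mu}{K}\sum_{\zeta\in\Lambda}\frac{|\zeta|^{j}}{|\theta(z/\zeta)|}=\omega(z)\,\gamma_{j}^{s}\,|z|^{j}\qquad(j\in\N).$$
\end{enumerate}
\end{lem}

\begin{proof}
Split $\Lambda$ into $sK$ spirals $\xi q^{s\Z}$. By \eqref{theta}, $\Lap(f)$ is the mean of the $sK$ functions
\begin{equation}\label{laurent}
\frac{1}{\theta(z/\xi)}\sum_{m\in\Z}f(q^{sm}\xi)\,q^{-sm(m+1)/2}(z/\xi)^{m}.
\end{equation}
Each is a Laurent series, convergent on a punctured disc, divided by $\theta(z/\xi)$, and each equals $1$ if $f=1$. This proves (1). Formula \eqref{theta} also reads
\begin{equation}\label{shift}
\frac{\zeta^{j}}{\theta(z/\zeta)}=\frac{q^{s\binom{j}{2}}z^{j}}{\theta(q^{sj}z/\zeta)}.
\end{equation}
Since $q^{i}\Lambda=\Lambda$, this proves (2). Let $\omega$ be the left-hand side of (3) for $j=0$. As in \eqref{laurent}, it is the mean of the functions $\Theta_{|q|^{s}}(|z/\xi|)/|\theta(z/\xi)|$, so it is continuous outside $-\Lambda$. It is invariant under $\sq^{1/K}$, hence bounded outside $(-\Lambda)^{\eps}$. Taking absolute values in \eqref{shift} and using $\omega(q^{sj}z)=\omega(z)$ gives (3).
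\end{proof}

The following proposition replaces \cite[Proposition 1.9]{Dr}. For $f$ analytic at the origin, see also \cite{Zh,RZ}.

\begin{propo}\label{watson}
Let $f\in\mathbb{H}_{\mu,K}^{[\lambda]}$, and assume that $f\sim_{1/u,K'}^{[\lambda]}\hat f$, where $u\geq0$ and $K'$ is a multiple of $K$. Then $f$ satisfies the assumption of Lemma~\ref{kernel}, and
$$\Lap(f)\sim_{1/(u+s),K}^{[\lambda]}\Bor_{\mu}^{-1}(\hat f).$$
\end{propo}

\begin{proof}
Write $\hat f=\sum c_{m}z^{m}$ and $\rho_{k}(\zeta):=f(\zeta)-\sum_{m<k}c_{m}\zeta^{m}$. Fix a small $R>0$. For $|\zeta|\geq R$, the negative powers in $\Theta_{|q|^{s}}(M|\zeta|)$ have a bounded sum. The two hypotheses thus provide $L>0$ and $M\geq2/R$ such that, for $\zeta\in\Lambda$, $x:=M|\zeta|$ and $k\in\N$,
$$|\rho_{k}(\zeta)|\leq L\gamma_{k}^{u}x^{k}\ \text{ if }|\zeta|<R,\qquad |f(\zeta)|\leq L\sum_{m\geq0}\gamma_{m}^{-s}x^{m}\ \text{ if }|\zeta|\geq R.$$
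Since $\rho_{k}(\zeta)/\zeta^{k}\to c_{k}$ as $\zeta\to0$ in $\Lambda$, we have $|c_{k}|\leq L\gamma_{k}^{u}M^{k}$. For $|\zeta|\geq R$ we have $x\geq2$, so $1+x+\dots+x^{k-1}\leq x^{k}$. Therefore, on the whole spiral $\Lambda$,
\begin{equation}\label{global}
|\rho_{k}(\zeta)|\leq2L\gamma_{k}^{u}x^{k}+L\sum_{m\geq k}\gamma_{m}^{-s}x^{m}.
\end{equation}
Apply Lemma~\ref{kernel}(3), which does not involve $f$, to each term. For $M|z|\leq1/2$ and $z\notin-\Lambda$,
$$\frac{\mu}{K}\sum_{\zeta\in\Lambda}\frac{|\rho_{k}(\zeta)|}{|\theta(z/\zeta)|}\leq L\omega(z)\Big(2\gamma_{k}^{u+s}(M|z|)^{k}+\sum_{m\geq k}(M|z|)^{m}\Big)\leq4L\omega(z)\gamma_{k}^{u+s}(M|z|)^{k}.$$
For $k=0$, this is the absolute convergence of $\Lap(f)$. For general $k$ it is the required estimate, because $\Lap(\rho_{k})=\Lap(f)-\sum_{m<k}c_{m}q^{s\binom{m}{2}}z^{m}$ by Lemma~\ref{kernel}(1) and (2).
\end{proof}

\subsection{Main result.}\label{sec12}

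Let $\hat h=\sum h_{k}z^{k}\in\C[[z]]$ satisfy a linear $q$-difference equation over $\C(z)$, homogeneous or not. After clearing denominators, the equation reads
$$P(\hat h)=a\in\C[z],\qquad P=\sum_{(i,j)\in\mathcal{A}}p_{i,j}z^{j}\sq^{i},$$
where $\mathcal{A}\subset\N^{2}$ is finite and nonempty, and $p_{i,j}\in\C^{*}$. The Newton polygon of $P$ is the convex hull of the half-lines $\{i\}\times[j,+\infty)$, for $(i,j)\in\mathcal{A}$. The slopes of $P$ are those of its non-vertical edges.

Let $\mu_{1}<\dots<\mu_{r}$, with $r\geq1$, be positive rational numbers that include all the positive slopes of $P$. Put
$$t_{\ell}:=1/\mu_{\ell},\qquad t_{r+1}:=0,\qquad 1/\kappa_{\ell}:=t_{\ell}-t_{\ell+1}\qquad(1\leq\ell\leq r).$$
Let $K$ be the least common denominator of the $1/\kappa_{\ell}$, and let $n$ be the denominator of $1/\kappa_{r}=t_{r}$. Then $n$ divides $K$, and every $t_{\ell}$ belongs to $K^{-1}\Z$. For $t\geq0$, put
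$$N(t):=\max_{(i,j)\in\mathcal{A}}(i-tj),\qquad b_{t}(z):=\sum_{i-tj=N(t)}p_{i,j}\,q^{-t\binom{j}{2}}z^{j}.$$
The terms of $b_{t}$ have distinct degrees, so $b_{t}\neq0$. The following set is therefore finite:
$$\Sigma:=\big\{\lambda\in\C^{*}/q^{n^{-1}\Z}\ \big|\ \lambda q^{K^{-1}\Z}\text{ contains a root of }b_{t_{1}}\cdots b_{t_{r}}\big\}.$$

\begin{theo}\label{main}
Let $\lambda\in(\C^{*}/q^{n^{-1}\Z})\setminus\Sigma$. The series $f_{1}:=\Bor_{\kappa_{1}}\circ\dots\circ\Bor_{\kappa_{r}}(\hat h)$ converges, and the formulas
$$f_{\ell+1}:=\Lap_{\kappa_{\ell},K}^{[\lambda]}(f_{\ell})\quad(1\leq\ell<r),\qquad S_{q}^{[\lambda]}(\hat h):=f_{r+1}:=\Lap_{\kappa_{r},n}^{[\lambda]}(f_{r})$$
are well defined. Every $f_{\ell}$ extends meromorphically to $\C^{*}$, and $f_{\ell}\in\mathbb{H}_{\kappa_{\ell},K}^{[\lambda]}$ for $\ell\leq r$. Moreover,
$$P\big(S_{q}^{[\lambda]}(\hat h)\big)=a,\qquad S_{q}^{[\lambda]}(\hat h)\sim_{\mu_{1},n}^{[\lambda]}\hat h,$$
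and near $0$ the poles of $S_{q}^{[\lambda]}(\hat h)$ are simple and lie on $-\lambda q^{n^{-1}\Z}$.
\end{theo}

\begin{rem}\label{index}
When $P$ has minimal order and the $\mu_{\ell}$ are exactly its positive slopes, this is \cite[Theorem 1.10, Remark 1.11 and Proposition 1.14]{Dr}. In the arXiv version, the last of these is printed with the index $\mu_{r}$ instead of $\mu_{1}$. The iteration of \cite[Proposition 1.9]{Dr}, from which it is deduced, gives $\mu_{1}$, and the next example shows that the index $\mu_{r}$ is impossible in general.
\end{rem}

\begin{ex}
We take the series considered in \cite{MZ} and \cite[Example 1.6]{Dr}, namely $\hat h=\hat y^{2}$ with $\hat y=\sum q^{\binom{k}{2}}z^{k}$. It satisfies
$$\big(q^{2}z^{3}\sq^{2}-z(z+1)\sq+1\big)\hat h=1+z.$$
The order is minimal: since $z^{2}\sq\hat h=(\hat y-1)^{2}$, an equation of lower order would make the divergent series $\hat y$ algebraic. The slopes are $1$ and $2$, so $\kappa_{1}=\kappa_{2}=K=n=2$. We find $b_{1}=1-z$ and $b_{1/2}=q^{1/2}z^{3}-z$, whence $\Sigma=\{1,q^{1/4},-q^{1/4}\}$. An asymptotic relation of index $\mu_{2}=2$ would force $|h_{k}|\leq L\gamma_{k}^{1/2}M^{k}$. But for real $q>1$ we have $h_{k}\geq\gamma_{k}$.
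\end{ex}

All the estimates that we draw from the equation come from the next lemma. The choice of a large $M$ in its proof is the device of \cite[Proposition 1.13(3)]{Dr}.

\begin{lem}\label{growth}
Let $Q>1$, and let $\varphi:\R_{>0}\to\R_{\geq0}$ be bounded on bounded sets. Assume that there are $C,x_{0}>0$, $D\in\N$ and a finite set $E\subset\R_{>0}$ such that
$$\varphi(x)\leq Cx^{D}+C\sum_{e\in E}x^{e}\varphi(Q^{-e}x)\qquad(x>x_{0}).$$
Then there are $L,M>0$ such that $\varphi(x)\leq L\,\Theta_{Q}(Mx)$ for all $x>0$.
\end{lem}

\begin{proof}
We may assume that $E$ is nonempty. By \eqref{theta}, the continuous function $G_{e}(x):=x^{e}\Theta_{Q}(Q^{-e}x)/\Theta_{Q}(x)$ is invariant under $x\mapsto Qx$, so it is bounded on $\R_{>0}$. For $W(x):=\Theta_{Q}(Mx)$ and $M$ large, we get
$$C\sum_{e\in E}x^{e}W(Q^{-e}x)=CW(x)\sum_{e\in E}M^{-e}G_{e}(Mx)\leq\tfrac12W(x).$$
The Laurent coefficients of $W$ are positive, so we can choose $L$ such that $Cx^{D}\leq\frac12LW(x)$ for all $x>0$, and $\varphi\leq LW$ on $(0,x_{0}]$. If $\varphi\leq LW$ on $(0,y]$, with $y\geq x_{0}$, the hypothesis gives $\varphi\leq\frac12LW+\frac12LW$ on $(y,Q^{\min E}y]$. The lemma follows by induction.
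\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $N$ is continuous and piecewise affine. If it has a corner at $t>0$, the maximum is attained at two points of $\mathcal{A}$, so $1/t$ is a slope of $P$. Hence, if $I$ is one of the intervals $[t_{1},+\infty)$ or $[t_{\ell+1},t_{\ell}]$, there is a point $(i_{0},j_{0})\in\mathcal{A}$ such that
\begin{equation}\label{vertex}
i-tj\leq i_{0}-tj_{0}=N(t)\qquad\text{for all }(i,j)\in\mathcal{A}\text{ and }t\in I.
\end{equation}

\smallskip
\emph{Convergence of $f_{1}$.} Take $I=[t_{1},+\infty)$. By \eqref{vertex}, each $(i,j)\in\mathcal{A}$ satisfies $e:=j-j_{0}\geq0$ and $i-i_{0}\leq t_{1}e$. For $k$ large, the coefficient of $z^{k+j_{0}}$ in $P(\hat h)=a$ gives
$$\sum_{(i,j)\in\mathcal{A}}p_{i,j}\,q^{i(k-e)}h_{k-e}=0.$$
The factor of $h_{k}$ is equivalent to $p_{i_{0},j_{0}}q^{i_{0}k}$ as $k\to\infty$. With $Q:=|q|^{t_{1}}$, we deduce that $|h_{k}|\leq C\sum_{e}Q^{ke}|h_{k-e}|$ for $k$ large, where $e$ runs over finitely many positive integers. Apply Lemma~\ref{growth} to the function that equals $|h_{k}|$ at $Q^{k}$, for $k\in\N$, and vanishes elsewhere. We obtain
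$$|h_{k}|\leq L\,\Theta_{Q}(MQ^{k})=L\,\Theta_{Q}(M)\,M^{k}\gamma_{k}^{t_{1}}.$$
Thus $f_{1}=\Bor_{\mu_{1}}(\hat h)$ converges.

\smallskip
\emph{The induction.} For a series $\hat f$, put $\hat f^{(t)}:=\Bor_{1/t}(\hat f)$ and $\hat f^{(0)}:=\hat f$. One checks on $\hat f=z^{k}$ that
\begin{equation}\label{borel}
\big(P(\hat f)\big)^{(t)}=P^{(t)}\big(\hat f^{(t)}\big),\qquad\text{where}\quad P^{(t)}:=\sum_{(i,j)\in\mathcal{A}}p_{i,j}\,q^{-t\binom{j}{2}}z^{j}\sq^{i-tj}.
\end{equation}
We prove the following assertion for $\ell=1,\dots,r+1$, with $n$ in place of $K$ when $\ell=r+1$: the germ $f_{\ell}\in\Mer$ is well defined, it has only simple poles, all on $-\lambda q^{K^{-1}\Z}$, and
\begin{equation}\label{hyp}
P^{(t_{\ell})}(f_{\ell})=a^{(t_{\ell})},\qquad f_{\ell}\sim_{1/(t_{1}-t_{\ell}),K}^{[\lambda]}\hat h^{(t_{\ell})}.
\end{equation}
For $\ell=1$, this follows from \eqref{borel} and the convergence of $f_{1}$. Assume the assertion for some $\ell$, and write $t:=t_{\ell}$, $f:=f_{\ell}$ and $\Lambda:=\lambda q^{K^{-1}\Z}$.

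\smallskip
\emph{Continuation.} Put $\delta_{i,j}:=N(t)-(i-tj)\in K^{-1}\N$. Evaluated at $q^{-N(t)}z$, the equation in \eqref{hyp} reads
\begin{equation}\label{solved}
b_{t}\big(q^{-N(t)}z\big)f(z)=a^{(t)}\big(q^{-N(t)}z\big)+\sum_{\delta_{i,j}>0}c_{i,j}\,z^{j}f\big(q^{-\delta_{i,j}}z\big),
\end{equation}
with constants $c_{i,j}$. This formula extends $f$ from any punctured disc to one that is $|q|^{1/K}$ times larger. So $f$ is meromorphic and satisfies \eqref{solved} on $\C^{*}$. Its poles lie in the union $\Gamma$ of $-\Lambda$ and of the spirals $\alpha q^{K^{-1}\Z}$, where $\alpha$ runs over the nonzero roots of $b_{t}$. If $\ell=r+1$, then $t=0$ and the proof is complete. Assume now that $\ell\leq r$.

\smallskip
\emph{Growth.} As $\lambda\notin\Sigma$, the sets $\Gamma$ and $\Lambda$ are disjoint. For $\eps$ small, the open set $\Omega:=\C^{*}\setminus\overline{\Gamma^{\eps}}$ contains $\Lambda^{\eps}$. It is invariant under multiplication by $q^{\pm1/K}$, and it is connected, being the complement in $\C^{*}$ of a locally finite family of disjoint closed discs. The function
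$$\varphi(x):=\sup\big\{|f(z)|\ \big|\ z\in\Omega,\ |z|=x\big\}$$
is bounded on bounded sets, because $f$ has no pole in $\overline{\Omega}\cap\C^{*}$ and is bounded on $\Omega$ near $0$ by \eqref{hyp}.

Let $s:=1/\kappa_{\ell}$ and take $I=[t-s,t]$. Written at the two ends of $I$, \eqref{vertex} gives
$$\delta_{i_{0},j_{0}}=0,\qquad j-j_{0}\leq\delta_{i,j}/s\quad\text{for all }(i,j)\in\mathcal{A}.$$
In particular, $b_{t}$ has degree $j_{0}$. Dividing \eqref{solved} by $b_{t}(q^{-N(t)}z)$, we find for $x$ large
$$\varphi(x)\leq Cx^{D}+C\sum_{\delta_{i,j}>0}x^{\delta_{i,j}/s}\,\varphi\big(|q|^{-\delta_{i,j}}x\big).$$
Lemma~\ref{growth}, with $Q=|q|^{s}$, shows that $f\in\mathbb{H}_{\kappa_{\ell},K}^{[\lambda]}$. If $\ell=r$, then also $f\in\mathbb{H}_{\kappa_{r},n}^{[\lambda]}$, since $n$ divides $K$.

\smallskip
\emph{The next level.} By Proposition~\ref{watson} and Lemma~\ref{kernel}(1), the germ $f_{\ell+1}$ is well defined and has the required poles and asymptotic expansion. The exponents $i-tj$ in $P^{(t)}$ belong to $K^{-1}\Z$, and to $n^{-1}\Z$ if $\ell=r$. Hence Lemma~\ref{kernel}(2) applies to the transformation $\Lap$ that defines $f_{\ell+1}$, and gives
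\begin{equation}\label{transport}
P^{(t-s)}(f_{\ell+1})=\Lap\big(P^{(t)}(f)\big)=\Lap\big(a^{(t)}\big)=a^{(t-s)}.
\end{equation}
Since $t-s=t_{\ell+1}$, the assertion holds for $\ell+1$.
\end{proof}

\section{Application to systems.}\label{sec2}

The applications in \cite[\S 2]{Dr} rest on a version of the theorem for systems, \cite[Theorem 1.16]{Dr}. We recover it, with the index corrected as in Remark~\ref{index}. Since Theorem~\ref{main} allows levels that are not slopes, no coordinate needs a separate treatment.

Let $A\in\mathrm{GL}_{d}(\C(z))$, and let $\hat Y\in\C[[z]]^{d}$ satisfy $\sq\hat Y=A\hat Y$. The entries of $\hat Y$ span a finite-dimensional $\C(z)$-vector space that is stable under $\sq$, so each of them satisfies a scalar equation. Choose one equation for each entry, and one list $\mu_{1}<\dots<\mu_{r}$ that contains all their positive slopes. Define $\kappa_{\ell}$, $K$ and $n$ as in \S\ref{sec12}, and let $\Sigma$ be the union of the $d$ corresponding finite sets.

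\begin{coro}
For $\lambda\in(\C^{*}/q^{n^{-1}\Z})\setminus\Sigma$, the conclusions of Theorem~\ref{main} hold for every entry of $\hat Y$, and the vector $S_{q}^{[\lambda]}(\hat Y)$ of their sums is a solution of $\sq Y=AY$.
\end{coro}

\begin{proof}
Only the last point needs a proof. After clearing denominators, the system reads $P(\hat Y)=0$, where the $p_{i,j}$ are now constant matrices. Let $F_{\ell}$ be the vector of the functions $f_{\ell}$ attached to the entries. The identities \eqref{borel} and \eqref{transport} are linear, so they remain valid for matrix coefficients. The first gives $P^{(t_{1})}(F_{1})=0$. The second gives successively $P^{(t_{\ell})}(F_{\ell})=0$ for $\ell=2,\dots,r+1$. Each of these equalities is obtained near $0$, and extends to $\C^{*}$ by meromorphic continuation.
\end{proof}

\begin{thebibliography}{RSZ13}

\bibitem[Ada29]{Ad}
C.~R. Adams, \emph{On the linear ordinary $q$-difference equation}, Ann. of Math. (2) \textbf{30} (1928/29), 195--205.

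\bibitem[Bal94]{Bal}
W.~Balser, \emph{From divergent power series to analytic functions}, Lecture Notes in Mathematics, vol.~1582, Springer, 1994.

\bibitem[B\'ez92]{Be}
J.-P. B\'ezivin, \emph{Sur les \'equations fonctionnelles aux $q$-diff\'erences}, Aequationes Math. \textbf{43} (1992), 159--176.

\bibitem[Dre15]{Dr}
T.~Dreyfus, \emph{Building meromorphic solutions of $q$-difference equations using a Borel-Laplace summation}, Int. Math. Res. Not. IMRN (2015), no.~15, 6562--6587. Statement numbers refer to arXiv:1401.4564.

\bibitem[GR04]{GR}
G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, second edition, Cambridge University Press, 2004.

\bibitem[MZ00]{MZ}
F.~Marotte and C.~Zhang, \emph{Multisommabilit\'e des s\'eries enti\`eres solutions formelles d'une \'equation aux $q$-diff\'erences lin\'eaire analytique}, Ann. Inst. Fourier (Grenoble) \textbf{50} (2000), no.~6, 1859--1890.

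\bibitem[Ram92]{Ra}
J.-P. Ramis, \emph{About the growth of entire functions solutions of linear algebraic $q$-difference equations}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{1} (1992), 53--94.

\bibitem[RSZ13]{RSZ}
J.-P. Ramis, J.~Sauloy and C.~Zhang, \emph{Local analytic classification of $q$-difference equations}, Ast\'erisque \textbf{355} (2013).

\bibitem[RZ02]{RZ}
J.-P. Ramis and C.~Zhang, \emph{D\'eveloppement asymptotique $q$-Gevrey et fonction th\^eta de Jacobi}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002), 899--902.

\bibitem[Zha02]{Zh}
C.~Zhang, \emph{Une sommation discr\`ete pour des \'equations aux $q$-diff\'erences lin\'eaires et \`a coefficients analytiques: th\'eorie g\'en\'erale et exemples}, in Differential equations and the Stokes phenomenon, World Scientific, 2002, 309--329.

\end{thebibliography}

\end{document}
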